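\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Point evaluations and semigroup $C^\ast$-algebras]
{Point evaluations and the $C^\ast$-algebras of a left cancellative semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a left cancellative semigroup whose left inverse hull $I_l(S)$ is
$E^\ast$-unitary. Norling proved that the reduced $C^\ast$-algebras of $I_l(S)$
and $S$ are canonically isomorphic exactly when the constructible right ideals
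of $S$ are independent. We give a short proof from the definitions: evaluating
partial bijections at one suitably chosen point transfers any finite computation
from the first regular representation to the second. We also include brief
proofs of the accompanying results on Li's full algebras and on amenability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{li}, Li used the constructible right ideals of a left cancellative
semigroup $S$ to define a full algebra $C^\ast(S)$, together with a variant
$C^\ast_s(S)$ for subsemigroups of groups. Both map onto the algebra
$C^\ast_r(S)$ generated by the left translations on $\ell^2(S)$. Norling
\cite{norling} analysed these maps through the left inverse hull $I_l(S)$,
obtaining surjections
\[
C^\ast(S)\xrightarrow{\ \eta\ }C^\ast_0(I_l(S))
\xrightarrow{\ \Lambda_0\ }C^\ast_{r,0}(I_l(S))
\xrightarrow{\ h\ }C^\ast_r(S).
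\]
His central result \cite[Theorem 3.2.14]{norling} concerns the last arrow:
\emph{if $I_l(S)$ is $E^\ast$-unitary, then $h$ is an isomorphism if and only if
the constructible right ideals of $S$ are independent.} Our purpose is to give a
simpler proof of this theorem, in the same generality.

The original proof first treats the commutative subalgebras generated by the
idempotents. This step uses weak containment for semilattices, filters, and the
argument of \cite[Proposition 2.24]{li}. Injectivity is then extended to the
whole algebra by constructing and comparing two conditional expectations. For
subsemigroups of groups there are later treatments through partial actions and
Fell bundles \cite{cely,kkll}; see also \cite{katsoulis}. Another route starts
from the groupoid models of Paterson \cite{paterson} and Spielberg
\cite{spielberg}. One translates the hypotheses into the Hausdorff property and
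the density of a set of units, and then applies the theorem of Khoshkam and
Skandalis \cite{ks} that such a set determines the reduced norm.

Here we compare the two norms directly. The regular representation of $I_l(S)$
has one summand for each nonempty constructible ideal $X$, with basis the maps
$g$ whose domain is $X$. Given $x\in X$, send $g$ to $g(x)$. The $E^\ast$-unitary
property makes this assignment injective. In any finite computation it respects
the two actions as long as $x$ avoids finitely many smaller constructible ideals,
and independence says that such an $x$ exists. This is the entire argument. It
needs no commutative subalgebra, conditional expectation or groupoid.

The closest earlier argument is that of Neshveyev and Schwartz
\cite[Proposition 1.4]{ns}, which builds on \cite{ks}. They move basis vectors
from one fibre of an \'etale groupoid to nearby fibres along a net, and show that
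matrix coefficients converge. Our proof can be read as a combinatorial form of
that idea, with a single exact identity in place of the groupoid and the limit.
The map used to construct $h$ in \cite{norling} is the inverse of our evaluation
map for $X=S$ and $x=1$. What we offer as new is the direct proof, not the
statement.

Section \ref{sec:alg} contains the few algebraic facts that we need. The theorem
is proved in Subsection \ref{sec:main}, using only Lemmas \ref{lem:right} and
\ref{lem:point} and the definitions. The last two subsections are not needed for
it. They cover Norling's criteria for $\eta$ and $\Lambda_0$ and his
identification of $C^\ast_s(S)$, so that every arrow above is accounted for. The
methods there are largely standard and are credited where they occur. We do not
revisit the examples or the functoriality results of \cite{norling}.

\section{Semigroups}\label{sec:alg}

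\subsection{The left inverse hull}

Throughout, $S$ is a left cancellative semigroup with identity $1$. No
countability is assumed. Partial bijections of $S$ are composed on the largest
possible domain. We write $f^\ast$ for the inverse of $f$, $i_X$ for the identity
map of $X\subset S$, and $0=i_\varnothing$ for the empty map. The idempotent
partial bijections are the maps $i_X$.

\begin{definition}
The \emph{left inverse hull} $P=I_l(S)$ is the semigroup generated by the maps
$\lambda_s\colon S\to sS$, $x\mapsto sx$, and their inverses. Put
$P^\times=P\setminus\{0\}$. We call $P$ \emph{$E^\ast$-unitary} if, for
$f,g\in P$, the relation $fg=g\neq0$ forces $f$ to be idempotent.
\end{definition}

\begin{lemma}\label{lem:right}
Let $f\in P$ and $x\in\dom f$. Then $xr\in\dom f$ and $f(xr)=f(x)r$ for all
$r\in S$. Thus $\dom f$ is a right ideal and $f\lambda_x=\lambda_{f(x)}$.
\end{lemma}

\begin{proof}
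The claim is that the graph of $f$ is stable under $(x,y)\mapsto(xr,yr)$. This
holds for each $\lambda_s$ and is preserved by inversion and composition.
\end{proof}

\begin{lemma}\label{lem:point}
Suppose $P$ is $E^\ast$-unitary. If $g,k\in P$ have the same domain and agree at
one point, then $g=k$.
\end{lemma}

\begin{proof}
Let $y=g(x)=k(x)$. Then $kg^\ast$ fixes $y$, so $kg^\ast\lambda_y=\lambda_y$ by
Lemma \ref{lem:right}. Hence $kg^\ast$ is the identity on its domain $\ran g$,
and $k=kg^\ast g=g$.
\end{proof}

By a \emph{word} we mean a tuple $w=(t_1,s_1,\dots,t_n,s_n)$ of elements of $S$.
The elements of $P$ are the maps
$\lambda_w=\lambda_{t_1}^\ast\lambda_{s_1}\cdots\lambda_{t_n}^\ast\lambda_{s_n}$.
If $S$ lies in a group $G$, then $\lambda_w$ acts on its domain as left
multiplication by $\dot w=t_1^{-1}s_1\cdots t_n^{-1}s_n\in G$. So each
$f\in P^\times$ acts as left multiplication by a unique $\sigma(f)\in G$, and
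$\sigma(fg)=\sigma(f)\sigma(g)$ when $fg\neq0$. An element with a fixed point has
$\sigma(f)=1$ and is idempotent. In particular, $P$ is $E^\ast$-unitary in this
case.

\subsection{Constructible right ideals, independence and Clifford's condition}

For $X\subset S$ let $t^{-1}X=\{x\in S:tx\in X\}$. The \emph{constructible right
ideals} are the sets
\[
t_1^{-1}s_1\cdots t_n^{-1}s_nS=\ran\lambda_w .
\]
The family $J(S)$ of these sets therefore consists of the ranges, or equally the
domains, of the elements of $P$. The idempotents of $P$ are the $i_X$ with
$X\in J(S)$, so $J(S)$ is closed under finite intersections.

\begin{definition}
$J(S)$ is \emph{independent} if no nonempty $X\in J(S)$ is a finite union of
members of $J(S)$ properly contained in $X$. The semigroup $S$ satisfies
\emph{Clifford's condition} if each $sS\cap tS$ is empty or of the form $rS$.
\end{definition}

Under Clifford's condition every nonempty $X\in J(S)$ has the form $xS$. This
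follows by induction on the length of a word, since $t^{-1}(sS)$ is either empty
or equal to $pS$, where $tpS=sS\cap tS$.

\section{$C^\ast$-theory}

\subsection{The $C^\ast$-algebras of the left inverse hull}

A \emph{representation} of $P$ is a multiplicative, $\ast$-preserving map into a
$C^\ast$-algebra that sends $0$ to $0$ if $0\in P$. We extend representations
linearly to $\mathbb CP$, and denote the universal $C^\ast$-algebra for them by
$C^\ast_0(P)$. There are two natural representations, $\omega$ on $\ell^2(S)$
with basis $\{\varepsilon_x\}$ and $\Lambda_0$ on $\ell^2(P^\times)$ with basis
$\{\delta_g\}$:
\[
\omega(f)\varepsilon_x=
\begin{cases}\varepsilon_{f(x)}&\text{if }x\in\dom f,\\0&\text{otherwise,}\end{cases}
\qquad
\Lambda_0(f)\delta_g=
\begin{cases}\delta_{fg}&\text{if }\dom fg=\dom g,\\0&\text{otherwise.}\end{cases}
\]
The condition $\dom fg=\dom g$ is another way of writing the usual one,
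$f^\ast fg=g$. The closures of $\omega(\mathbb CP)$ and $\Lambda_0(\mathbb CP)$
are $C^\ast_r(S)$ and $C^\ast_{r,0}(P)$ respectively. (When $0\in P$, the latter
is defined in \cite{norling} by letting $P$ act on $\ell^2(P)$ and dividing by
the multiples of the projection onto the reducing line $\mathbb C\delta_0$. That
quotient is just restriction to $\ell^2(P^\times)$.)

For nonempty $X\in J(S)$ put $P_X=\{g\in P:\dom g=X\}$. By definition each
$\ell^2(P_X)$ is invariant under $\Lambda_0$. Writing $\Lambda_X$ for the
restriction, we have $\Lambda_0=\bigoplus_X\Lambda_X$.

\subsection{Point evaluations and the isomorphism theorem}\label{sec:main}

For $x\in X\in J(S)$, define a linear map $T_x$ from the finitely supported
vectors of $\ell^2(P_X)$ to $\ell^2(S)$ by
\[
T_x\delta_g=\varepsilon_{g(x)}.
\]

\begin{lemma}\label{lem:eval}
Let $f\in P$ and $g\in P_X$. Unless $x\in\dom fg\subsetneq X$, we have
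\[
T_x\Lambda_X(f)\delta_g=\omega(f)T_x\delta_g.
\]
\end{lemma}

\begin{proof}
If $\dom fg=X$, both sides equal $\varepsilon_{f(g(x))}$. If $x\notin\dom fg$,
both sides vanish.
\end{proof}

\begin{corollary}
There is a surjective $\ast$-homomorphism
$h\colon C^\ast_{r,0}(P)\to C^\ast_r(S)$ with $h(\Lambda_0(f))=\omega(f)$ for all
$f\in P$.
\end{corollary}

\begin{proof}
Take $X=S$ and $x=1$. Lemma \ref{lem:right} gives $P_S=\{\lambda_s:s\in S\}$, so
$T_1$ extends to a unitary. No proper right ideal contains $1$, so by Lemma
\ref{lem:eval} this unitary carries the summand $\Lambda_S$ to $\omega$.
\end{proof}

\begin{theorem}[Norling]\label{thm:main}
Let $I_l(S)$ be $E^\ast$-unitary. Then
$h\colon C^\ast_{r,0}(I_l(S))\to C^\ast_r(S)$ is an isomorphism if and only if
$J(S)$ is independent.
\end{theorem}

\begin{proof}
Suppose $J(S)$ is independent. Let $a=\sum_{f\in F}c_ff\in\mathbb CP$, and let
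$\xi\in\ell^2(P_X)$ have finite support $K$. By independence there is an $x\in X$
outside all those of the finitely many ideals
\[
\dom fg\qquad(f\in F,\ g\in K)
\]
that are properly contained in $X$. Lemma \ref{lem:eval} gives
$T_x\Lambda_X(a)\xi=\omega(a)T_x\xi$. By Lemma \ref{lem:point}, $T_x$ sends
distinct basis vectors to distinct basis vectors, so it is isometric. Therefore
\[
\norm{\Lambda_X(a)\xi}=\norm{\omega(a)T_x\xi}\le\norm{\omega(a)}\,\norm{\xi}.
\]
As $X$ and $\xi$ were arbitrary,
$\norm{\Lambda_0(a)}\le\norm{\omega(a)}=\norm{h(\Lambda_0(a))}$. Thus $h$ is
isometric on a dense subalgebra, and is an isomorphism.

Conversely, suppose $X=X_1\cup\dots\cup X_n$ with $X,X_j\in J(S)$ and
$X_j\subsetneq X$. Put $a=\prod_j(i_X-i_{X_j})$. Then $\omega(a)$ is
multiplication by the indicator function of $X\setminus\bigcup_jX_j$, which is
zero. But $\delta_{i_X}$ is fixed by $\Lambda_0(i_X)$ and annihilated by each
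$\Lambda_0(i_{X_j})$, so $\Lambda_0(a)\neq0$. Hence $h$ is not injective.
\end{proof}

The theorem applies to every subsemigroup of a group. The same proof also gives
the following, which \cite{norling} obtains for cancellative $S$. Compare the
results on finitely aligned categories in \cite[\S11]{spielberg}.

\begin{corollary}\label{cor:clifford}
If $S$ is left cancellative and satisfies Clifford's condition, then $h$ is an
isomorphism.
\end{corollary}

\begin{proof}
Write $X=xS$. No smaller right ideal contains $x$, and by Lemma \ref{lem:right}
each $g\in P_X$ is determined by $g(x)$. So $T_x$ is isometric and intertwines
$\Lambda_X$ with $\omega$, and the estimate above applies.
\end{proof}

\subsection{Li's full $C^\ast$-algebras}

Both of Li's algebras are universal, with generators isometries $v_s$ for
$s\in S$ and projections $e_X$ for $X\in J(S)\cup\{\varnothing\}$. In both,
$v_{st}=v_sv_t$ and $e_\varnothing=0$. For $C^\ast(S)$ the remaining relations
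are
\[
e_S=1,\qquad e_Xe_Y=e_{X\cap Y},\qquad v_se_Xv_s^\ast=e_{sX}.
\]
For a word $w$ write $v_w=v_{t_1}^\ast v_{s_1}\cdots v_{t_n}^\ast v_{s_n}$. When
$S$ lies in a group, the remaining relations for $C^\ast_s(S)$ are
$v_w=e_{\ran\lambda_w}$ for all $w$ with $\dot w=1$. The elements $\lambda_s$ and
$i_X$ satisfy these relations, so there are surjections
\[
\eta\colon C^\ast(S)\to C^\ast_0(P),\qquad
\kappa\colon C^\ast_s(S)\to C^\ast_0(P)
\]
with $v_s\mapsto\lambda_s$ and $e_X\mapsto i_X$. We construct their inverses
directly; compare the calculus of words in \cite[\S\S2--3]{ls}.

\begin{proposition}\label{prop:full}
If $S$ embeds into a group, $\kappa$ is an isomorphism. If $S$ satisfies
Clifford's condition, $\eta$ is an isomorphism.
\end{proposition}

\begin{proof}
In either algebra it is enough to show that, for every word $w$,
\begin{equation}\label{eq:idem}
\lambda_w=i_Y\quad\Longrightarrow\quad v_w=e_Y.
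\end{equation}
Indeed, suppose $\lambda_w=\lambda_z$, with range $Y$. By \eqref{eq:idem} the
four products $v_wv_w^\ast$, $v_wv_z^\ast$, $v_zv_w^\ast$, $v_zv_z^\ast$ all
equal $e_Y$, so $(v_w-v_z)(v_w-v_z)^\ast=0$. Hence $\lambda_w\mapsto v_w$ is a
well defined representation of $P$. It sends $\lambda_s$ to $v_s$ and $i_Y$ to
$e_Y$, so it induces the required inverse.

Consider $C^\ast_s(S)$. If $Y\neq\varnothing$, then $\dot w=1$ and
\eqref{eq:idem} is a defining relation. If $Y=\varnothing$, the relation for $w$
followed by its reverse gives $v_wv_w^\ast=e_\varnothing=0$.

Now consider $C^\ast(S)$ under Clifford's condition. The element
$v_t^\ast v_s=v_t^\ast e_{tS\cap sS}v_s$ is zero if $tS\cap sS=\varnothing$. If
$tS\cap sS=rS$ with $r=tp=sq$, it equals $v_t^\ast v_rv_r^\ast v_s=v_pv_q^\ast$.
By induction every $v_w$ is $0$ or of the form $v_pv_q^\ast$. Applying
$\omega\circ\eta$ shows that $\lambda_w$ is correspondingly $0$ or
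$\lambda_p\lambda_q^\ast$. Suppose $\lambda_w=i_Y$. In the first case
$Y=\varnothing$ and $v_w=e_Y$. In the second, $p=\lambda_w(q)=q$, so $Y=pS$ and
$v_w=v_pv_p^\ast=e_Y$.
\end{proof}

\subsection{Amenability and weak containment for subsemigroups of groups}

Let $S$ lie in a group $G$, and write $A=C^\ast_0(P)$. The spaces
\[
B_\gamma=\overline{\operatorname{span}}\{f\in P^\times:\sigma(f)=\gamma\}\subset A
\qquad(\gamma\in G)
\]
form a Fell bundle $\mathcal B$ whose unit fibre $B_1$ is commutative. Let $u$ be
the left regular representation of $G$ and $\tau$ the canonical trace on
$C^\ast_r(G)$. The representation $f\mapsto f\otimes u_{\sigma(f)}$, followed by
$\id\otimes\tau$, gives a conditional expectation $E\colon A\to B_1$. It fixes
the idempotents of $P$ and annihilates its other elements.

The results on $\Lambda_0$ in \cite{norling} rest on Milan's work \cite{milan}.
We prove them instead by the familiar method of \cite{lr,exel}. We use the
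following facts.
\begin{itemize}
\item A Fell bundle is amenable if and only if the canonical expectation of its
full cross-sectional algebra onto the unit fibre is faithful
\cite[\S\S3--4]{exel}.
\item A group $G$ is amenable if and only if $u_\gamma\mapsto1$ defines a
character of $C^\ast_r(G)$, if and only if $C^\ast_r(G)$ is nuclear
\cite[Theorem 2.6.8]{bo}.
\item Commutative $C^\ast$-algebras are nuclear, and so are quotients of nuclear
$C^\ast$-algebras \cite{bo}.
\end{itemize}

\begin{lemma}\label{lem:kernel}
For $a\in A$ we have $\Lambda_0(a)=0$ if and only if $E(a^\ast a)=0$.
\end{lemma}

\begin{proof}
Let $d=\sum c_Xi_X$ be a nontrivial combination of nonzero idempotents, and take
$Y$ maximal with $c_Y\neq0$. Then $\Lambda_0(d)\delta_{i_Y}=c_Y\delta_{i_Y}\neq0$.
The span of the idempotents is a union of finite dimensional $C^\ast$-algebras,
so $\Lambda_0$ is isometric on it and hence on $B_1$.

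Since $P$ is $E^\ast$-unitary, $\Lambda_0(E(b))$ is the diagonal part of the
matrix $\Lambda_0(b)$ for $b\in P$, and so for all $b\in A$. For $b=a^\ast a$ the
diagonal entries are $\norm{\Lambda_0(a)\delta_g}^2$. The claim follows.
\end{proof}

\begin{theorem}
$\Lambda_0\colon A\to C^\ast_{r,0}(P)$ is an isomorphism if and only if
$\mathcal B$ is amenable.
\end{theorem}

\begin{proof}
The inclusions $B_\gamma\subset A$ induce a map $C^\ast(\mathcal B)\to A$.
Placing each $f\in P^\times$ in the fibre $B_{\sigma(f)}$ gives a representation
of $P$ in $C^\ast(\mathcal B)$, which induces the inverse map. Under this
identification $E$ is the canonical expectation. Now apply Lemma
\ref{lem:kernel}.
\end{proof}

\begin{proposition}\label{prop:nuclear}
If $G$ is amenable, then $\Lambda_0$ is an isomorphism and $A$ is nuclear.
\end{proposition}

\begin{proof}
Let $C$ be a unital $C^\ast$-algebra and $M=A\otimes_{\max}C$. The formula
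$f\otimes c\mapsto(f\otimes c)\otimes u_{\sigma(f)}$ defines a
$\ast$-homomorphism $M\to M\otimes_{\min}C^\ast_r(G)$. It is injective, since the
trivial character provides a left inverse. Composing with the faithful map
$\id\otimes\tau$ gives a faithful positive map $E_C$ on $M$ that extends
$E\otimes\id$. For $C=\mathbb C$, Lemma \ref{lem:kernel} now shows that
$\Lambda_0$ is injective.

The quotient map $q\colon M\to A\otimes_{\min}C$ satisfies
$qE_C=(E\otimes\id)q$. It is injective on the range of $E_C$, because the
algebraic tensor product of $B_1$ and $C$ has only one $C^\ast$-norm. So $q(a)=0$
implies $E_C(a^\ast a)=0$ and then $a=0$. Thus $A$ is nuclear.
\end{proof}

The semigroup $S$ is \emph{left reversible} if $sS\cap tS\neq\varnothing$ for all
$s,t$. It is \emph{left amenable} if $\ell^\infty(S)$ has a state $\mu$ with
$\mu(\xi\circ\lambda_s)=\mu(\xi)$ for all $s$ and $\xi$. By Ore's theorem
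\cite[\S1.10]{cp}, a cancellative left reversible semigroup embeds into a group
$G$ with $G=SS^{-1}$. The following theorem collects results of
\cite{li,norling}; see also \cite[Chapter 5]{cely}. Point evaluations supply the
step (iii)$\Rightarrow$(i), where we adapt Li's construction of a mean from a
character, and also the step (v)$\Rightarrow$(ii).

\begin{theorem}\label{thm:amenable}
For cancellative left reversible $S$ and $G=SS^{-1}$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $S$ is left amenable.
\item[(ii)] $G$ is amenable.
\item[(iii)] $\Lambda_0$ is an isomorphism, that is, $I_l(S)$ has weak containment.
\item[(iv)] $C^\ast_0(I_l(S))$ is nuclear.
\item[(v)] $C^\ast_r(S)$ is nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
Any finitely many nonempty right ideals have a common point. In particular
$\dom f$ meets $\ran g$ for all $f,g\in P^\times$, so $0\notin P$.

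(i)$\Rightarrow$(ii): The mean $\xi\mapsto\mu(\xi|_S)$ on $\ell^\infty(G)$ is
left invariant under $S$, hence under the group that $S$ generates.

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) are Proposition
\ref{prop:nuclear}, and (iv)$\Rightarrow$(v) holds by passing to a quotient.

(iii)$\Rightarrow$(i): Since $0\notin P$, the map $f\mapsto1$ defines a character
of $A\simeq C^\ast_{r,0}(P)$. Extend it to a state $\varphi$ on $B(\ell^2(P))$.
The isometries $W_s=\Lambda_0(\lambda_s)$ satisfy
$\varphi((1-W_s)^\ast(1-W_s))=0$, so $\varphi(W_s^\ast bW_s)=\varphi(b)$ for all
$b$ by the Cauchy--Schwarz inequality. Choose a point $x_X$ in each $X\in J(S)$,
and represent $\ell^\infty(S)$ on $\ell^2(P)$ by
\[
m_\xi\delta_g=\xi(g(x_X))\,\delta_g\qquad(g\in P_X).
\]
As $\lambda_sg$ and $g$ have the same domain,
$W_s^\ast m_\xi W_s=m_{\xi\circ\lambda_s}$. So $\xi\mapsto\varphi(m_\xi)$ is a
left invariant mean.

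(v)$\Rightarrow$(ii): Let $a=\sum_{f\in F}c_ff$ and
$a'=\sum_{f\in F}c_fu_{\sigma(f)}$, and let $\xi\in\ell^2(G)$ have finite support
$K$. Write each $\gamma\in K$ as $s_\gamma t_\gamma^{-1}$ with
$s_\gamma,t_\gamma\in S$. Choose $x$ in all the ideals
$\dom(f\lambda_{s_\gamma}\lambda_{t_\gamma}^\ast)$ for $f\in F$ and
$\gamma\in K$, so that $Kx\subset\dom f$ for every $f\in F$. Let $R$ be the
unitary of $\ell^2(G)$ induced by $\gamma\mapsto\gamma x$. Then
$R\xi\in\ell^2(S)$ and $Ra'\xi=a'R\xi=\omega(a)R\xi$. Hence
$\norm{a'}\le\norm{\omega(a)}$. So $C^\ast_r(G)$ is a quotient of $C^\ast_r(S)$
and is nuclear, which makes $G$ amenable.
\end{proof}

\begin{corollary}
Let $S$ be cancellative and left reversible. If $J(S)$ is independent, then
$C^\ast_s(S)\to C^\ast_r(S)$ is an isomorphism exactly when $S$ is left amenable.
If $S$ satisfies Clifford's condition, the same is true of
$C^\ast(S)\to C^\ast_r(S)$.
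\end{corollary}

\begin{proof}
These maps are $h\Lambda_0\kappa$ and $h\Lambda_0\eta$. The outer factors are
isomorphisms by Theorem \ref{thm:main}, Corollary \ref{cor:clifford} and
Proposition \ref{prop:full}. Theorem \ref{thm:amenable} applies to the middle one.
\end{proof}

\end{document}
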